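\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Que}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\htop}{h_{top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Saturated Sets, Uniform Separation and Tail Entropy]{Transitively-Saturated Sets, Uniform Separation and Tail Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Tian and Wang proved that the transitive points whose empirical measures accumulate exactly on a given compact connected set $K$ have topological entropy $\inf_{\mu\in K}h_\mu$. They assumed the $g$-almost product property, an invariant measure with full support, and uniform separation. We compute this entropy for every $K$ without uniform separation. It equals
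$\lim_{\eps\to0}\inf_{\mu\in K}\inf_{\diam\xi<\eps}h_\mu(T,\xi)$, and there is a similar formula for pressure.

We then show that the earlier formula holds for all $K$ if and only if the system has uniform separation, and that this is equivalent to the vanishing of the tail entropy $h^*$. The supremum of the errors in the earlier formula is determined exactly, and lies between $h^*/2$ and $h^*$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The entropy of saturated sets was computed by Pfister and Sullivan \cite{PS}, and that of their transitive parts by Huang, Tian and Wang \cite{HTW}. For a general compact connected set of measures, both results require uniform separation. In this paper we find the formula that holds without this hypothesis, and we use it to decide exactly when the conclusions of \cite{PS,HTW} are true. Throughout, $(X,d)$ is a compact metric space and $T:X\to X$ is continuous. The map need not be invertible, and its topological entropy may be infinite. We write $M(X)$ for the Borel probability measures, $M(T,X)$ for the invariant ones, $h_\mu$ for metric entropy and $S_\mu$ for the support of $\mu$. Our reference for ergodic theory is \cite{Wal}.

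\subsection{Main Results}

\subsubsection{Transitively-saturated sets without uniform separation}

For $x\in X$, let $\omega_T(x)$ be its $\omega$-limit set and $M_x$ the set of limit points of its empirical measures. Put $Tran=\{x:\omega_T(x)=X\}$. The measure center is $C_T=\overline{\bigcup_{\mu\in M(T,X)}S_\mu}$. For a nonempty compact connected set $K\subseteq M(T,X)$, let
$$G_K=\{x:M_x=K\},\quad G_K^T=G_K\cap Tran,\quad G_K^C=\{x\in G_K:C_T\subseteq\omega_T(x)\}.$$
If some invariant measure has full support, then $G_K^C=G_K^T$. We denote Bowen's entropy of a set $Z$ by $\htop(T,Z)$ and its topological pressure by $P(Z,\varphi)$.

\begin{Def}[\cite{PS,HTW}]
The map $T$ is \emph{saturated} if every nonempty compact connected $K\subseteq M(T,X)$ satisfies
\begin{equation}\label{eq-old}
G_K\ne\emptyset\quad\text{and}\quad \htop(T,G_K)=\inf_{\mu\in K}h_\mu .
\end{equation}
It is \emph{transitively-saturated} if the same holds with $G_K^T$ in place of $G_K$.
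\end{Def}

The main theorem of \cite{HTW} concerns systems with the $g$-almost product property and an invariant measure of full support. Such a system is transitively-saturated if it has uniform separation. Without uniform separation, the formula is obtained there when $K$ lies in the convex hull of finitely many measures.

To treat all $K$ we use the \emph{entropy of $\mu$ at scale $\eps$},
$$h_\mu(\eps):=\inf\{h_\mu(T,\xi):\ \xi\text{ is a finite Borel partition with }\diam\xi<\eps\}.$$
It is finite, and it increases to $h_\mu$ as $\eps$ decreases to $0$ \cite[Theorem 8.3]{Wal}. Most of our results need only the \emph{mean tracing property} of Definition \ref{def-mean}. This follows from the $g$-almost product property, and also from the asymptotic average shadowing property.

\begin{maintheorem}\label{thmA}
Let $K\subseteq M(T,X)$ be nonempty, compact and connected, and let $\varphi:X\to\mathbb R$ be continuous.

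(1) If $(X,T)$ has the mean tracing property, then $G_K\neq\emptyset$ and
$$P(G_K,\varphi)=\lim_{\eps\to0}\ \inf_{\mu\in K}\Big(h_\mu(\eps)+\int\varphi\,d\mu\Big).$$

(2) If $(X,T)$ has the $g$-almost product property, then the same conclusions hold for both $G_K$ and $G_K^C$. In particular, if there is also an invariant measure with full support, then
\begin{equation}\label{eq-new}
G_K^T\ne\emptyset\quad\text{and}\quad\htop(T,G_K^T)=\htop(T,G_K)=\lim_{\eps\to0}\ \inf_{\mu\in K}h_\mu(\eps).
\end{equation}
\end{maintheorem}

Thus \eqref{eq-old} asks for the limit and the infimum in \eqref{eq-new} to commute. Under uniform separation, $h_\mu(\eps)$ converges uniformly in $\mu$ (Lemma \ref{lem-US}), so they do. They also commute in the following case, which includes all compact connected subsets of the convex hull of finitely many measures. Hence Theorem \ref{thmA} contains both entropy statements in the main theorem of \cite{HTW}.

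\begin{maincorollary}\label{corA}
In either part of Theorem \ref{thmA}, if $K$ is compact in the total variation norm, then the sets considered there have topological entropy $\inf_{\mu\in K}h_\mu$.
\end{maincorollary}

\begin{Rem}
The closest other results are as follows. When $K$ is a singleton, \eqref{eq-old} is due to Bowen \cite{Bo73} for ergodic measures. It was proved for general measures, without uniform separation, in \cite{PS} and, under specification, in \cite{FLP}. Pei and Chen \cite{PC} obtained the pressure formula under uniform separation. The extensions to increasing unions of subsystems \cite{HT} and to singular flows \cite{HTWZ} also use uniform separation. Hou, Tian and Zhang \cite{HTZ} dispense with it for the upper capacity entropy of $G_K^C$ and, when $K$ is convex, for its packing entropy. Those quantities equal $\htop(T,X)$ and $\sup_K h_\mu$.

Entropy at scale $\eps$ was used by Yuan \cite{Yuan} and by Ji, Li and Yang \cite{JLY} to study the metric mean dimension of saturated sets. That invariant involves a division by $|\log\eps|$ and vanishes whenever the entropy is finite.
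\end{Rem}

\subsubsection{Necessity of uniform separation}

Let $h^*(T)$ be Misiurewicz's tail entropy (Section \ref{sec-US}). The system is called asymptotically $h$-expansive when $h^*(T)=0$. The next result contains the converses of the theorems of \cite{PS} and \cite{HTW}.

\begin{maintheorem}\label{thmB}
If $(X,T)$ has the mean tracing property, the following are equivalent:

(a) $T$ is saturated;

(b) \eqref{eq-old} holds for every nonempty compact convex $K\subseteq M(T,X)$;

(c) $T$ has uniform separation;

(d) $h^*(T)=0$.

\noindent If $(X,T)$ has the $g$-almost product property and an invariant measure with full support, they are also equivalent to:

(e) $T$ is transitively-saturated.
\end{maintheorem}

\subsubsection{The entropy defect}

We measure the failure of \eqref{eq-old} by
$$\Delta(T):=\sup_K\Big(\inf_{\mu\in K}h_\mu-\htop(T,G_K)\Big),$$
where $K$ runs over the nonempty compact connected sets with $\htop(T,G_K)<\infty$. With $D$ the metric on $M(X)$ from Section \ref{sec-meas}, define
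$$u(\mu):=\inf_{r>0}\ \sup\{h_\rho-h_\rho(r):\ \rho\in M(T,X),\ D(\rho,\mu)<r\}.$$
The supremum is nondecreasing in $r$. The function $u$ records the entropy carried at arbitrarily small scales by measures near $\mu$. It is modelled on the tail entropy function in Downarowicz's theory of entropy structures \cite{Dow}.

\begin{maintheorem}\label{thmC}
If $(X,T)$ has the mean tracing property, then
$$\Delta(T)=\sup_{\mu\in M(T,X)}\min\{h_\mu,u(\mu)\}\qquad\text{and}\qquad \tfrac12h^*(T)\le\Delta(T)\le h^*(T).$$
Moreover, for every real $c<\Delta(T)$ there is a nonempty compact convex set $K\subseteq M(T,X)$ such that
$$\inf_{\mu\in K}h_\mu\ge c\qquad\text{and}\qquad\htop(T,G_K)=0 .$$
\end{maintheorem}

\subsection{Application to recurrence}

Put $C_x=\overline{\bigcup_{\mu\in M_x}S_\mu}$ and consider
\begin{gather*}
QW=\{x:x\in C_x\},\qquad S=\Big\{x:\bigcap_{\mu\in M_x}S_\mu\neq\emptyset\Big\},\\
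V=\{x\in QW: S_\mu=C_x\text{ for some }\mu\in M_x\}.
\end{gather*}
Here $QW$ is the set of upper recurrent points. In the classification of \cite{Tian,HTW}, the sets $(QW\cap S)\setminus V$ and $QW\setminus(V\cup S)$ are the two gap-sets whose treatment uses the saturated property beyond convex hulls of finitely many measures. They are denoted $QW_4\setminus QW_3$ and $QW_5\setminus QW_4$ in \cite{HTW}. Corollary \ref{corA} removes uniform separation in these two cases.

\begin{maincorollary}\label{corB}
Suppose that $(X,T)$ has the $g$-almost product property and an invariant measure with full support, and is not uniquely ergodic. Then $(Tran\cap QW\cap S)\setminus V$ and $(Tran\cap QW)\setminus(V\cup S)$ both have full topological entropy.
\end{maincorollary}

\subsection{Examples}

\subsubsection{Interval maps}
A topologically mixing interval map has specification \cite{Bl}. It therefore has the $g$-almost product property \cite[Proposition 2.1]{PS} and an invariant measure of full support (see \cite{HTW}). So \eqref{eq-new} holds for all such maps.

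If the map is $C^\infty$, then $h^*(T)=0$ \cite{Buz} and $T$ is transitively-saturated. For each finite $r$, however, Ruette \cite{Ru} constructed a mixing $C^r$ interval map with no measure of maximal entropy. Asymptotically $h$-expansive maps always have such a measure \cite{Mis}, so these maps have $h^*(T)>0$. By Theorem \ref{thmB}, \emph{for every finite $r$ there is a mixing $C^r$ interval map which is not saturated}.

\subsubsection{Shifts over an interval}
Pfister and Sullivan \cite[pp.~952--953]{PS} gave a subshift of $[-1,1]^{\mathbb Z^+}$ with specification and finite entropy, but without uniform separation. Theorem \ref{thmB} shows that it is not saturated. The full shift on $[0,1]^{\mathbb N}$ has specification and $h^*(T)=\infty$. By Theorem \ref{thmC}, it has saturated sets $G_K$ of zero entropy with $\inf_Kh_\mu$ arbitrarily large.

\subsection{Organization of this paper}
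Section \ref{sec-pre} contains definitions and lemmas on partitions. Theorem \ref{thmA} and the two corollaries are proved in Section \ref{sec-A}. Theorems \ref{thmB} and \ref{thmC} are proved in Section \ref{sec-BC}. Section \ref{sec-Q} discusses the remaining hypotheses.

\section{Preliminaries}\label{sec-pre}

\subsection{Invariant measures}\label{sec-meas}
We rescale $d$ so that $\diam X\le1$. The weak$^*$ topology on $M(X)$ is induced by
$$D(\mu,\nu)=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big|:\ f\text{ is $1$-Lipschitz}\Big\}.$$
This metric is convex in each variable, and
$$D(\mu,\nu)\le\|\mu-\nu\|:=\sup_{B\text{ Borel}}|\mu(B)-\nu(B)|\le1.$$
We write $\Upsilon_n(x)=\frac1n\sum_{t<n}\delta_{T^tx}$ and $S_n\varphi=\sum_{t<n}\varphi\circ T^t$. Sums over a time $t$ always start at $0$. For $F\subseteq M(X)$, put $X_{n,F}=\{x:\Upsilon_n(x)\in F\}$.

\subsection{Entropy and pressure}
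Logarithms are natural. Let $d_n(x,y)=\max_{t<n}d(T^tx,T^ty)$ and $B_n(x,\eps)=\{y:d_n(x,y)\le\eps\}$. For $Z\subseteq X$ and $s\in\mathbb R$, set
$$\mathcal M(Z,\varphi,s,\eps)=\lim_{n\to\infty}\ \inf\sum_i\exp\big(-sn_i+S_{n_i}\varphi(x_i)\big).$$
The infimum is over all finite or countable covers of $Z$ by balls $B_{n_i}(x_i,\eps)$ with $n_i\ge n$. Let $P(Z,\varphi,\eps)=\inf\{s:\mathcal M(Z,\varphi,s,\eps)=0\}$. This quantity does not decrease as $\eps$ decreases. Its limit as $\eps\to0$ is the pressure $P(Z,\varphi)$, and $\htop(T,Z)=P(Z,0)$; see \cite{Bo73,PP}.

All partitions are finite and Borel. We write $|\xi|$ for the number of atoms of $\xi$, $\xi(x)$ for the atom containing $x$, and $\xi^n=\bigvee_{t<n}T^{-t}\xi$. For invariant $\mu$ we have $H_\mu(\xi^n)\ge nh_\mu(T,\xi)$. Both $h_\mu(T,\xi)$ and $h_\mu$ are affine in $\mu$.

For $N\ge1$ and $t\ge0$, put $\bar t=\min\{t,1/2\}$ and
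$$\psi_N(t)=t\log N-\bar t\log\bar t-(1-\bar t)\log(1-\bar t).$$
Then $\psi_N(t)\to0$ as $t\to0$. We use two standard estimates.

\smallskip
\noindent\emph{Hamming bound.} For $t\le1/2$, at most $e^{n\psi_N(t)}$ words of length $n$ over $N$ letters differ from a given word in at most $tn$ places.

\smallskip
\noindent\emph{Fano's inequality.} If random variables $a,b$ take values in a set of $N$ elements and differ with probability at most $t$, then $H(a|b)\le\psi_N(t)$. In a measure-preserving system, the entropies of the processes generated by $a$ and $b$ therefore differ by at most $\psi_N(t)$.

\subsection{Product property and mean tracing}
Let $g:\mathbb N\to\mathbb N$ be nondecreasing and unbounded, with $g(n)<n$ and $g(n)/n\to0$. Let $B_n(g;x,\eps)$ be the closed set of points $y$ such that $d(T^tx,T^ty)>\eps$ for at most $g(n)$ times $t<n$. Given lengths $n_1,n_2,\dots$, we put $L_0=0$ and $L_j=n_1+\dots+n_j$.

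\begin{Def}[\cite{PS}]
The system has the \emph{$g$-almost product property} if there is a nonincreasing function $m:\mathbb R^+\to\mathbb N$ such that
$$\bigcap_{j=1}^kT^{-L_{j-1}}B_{n_j}(g;x_j,\eps_j)\ne\emptyset$$
for all $k$, all $x_j\in X$, all $\eps_j>0$ and all $n_j\ge m(\eps_j)$.
\end{Def}

The \emph{concatenation} of orbit segments $(x_j,n_j)$, $j\geq 1$, is the sequence $(y_t)$ defined by $y_{L_{j-1}+t}=T^tx_j$ for $0\le t<n_j$. A point $z$ \emph{traces $(y_t)$ in the mean} if $\frac1n\sum_{t<n}d(T^tz,y_t)\to0$. In that case, uniform continuity gives
\begin{equation}\label{eq-sums}
S_nf(z)-\sum_{t<n}f(y_t)=o(n)\qquad\text{for every continuous }f.
\end{equation}

\begin{Def}\label{def-mean}
The system has the \emph{mean tracing property} if every concatenation with $n_j\to\infty$ is traced in the mean by some point.
\end{Def}

The asymptotic average shadowing property requires tracing in the mean for all sequences with $\frac1n\sum_{t<n}d(Ty_t,y_{t+1})\to0$, so it implies mean tracing. See \cite{KKO,KLO} for its relation to almost specification and weak specification, and for the existence of generic points. Lemma \ref{lem-trace} below shows directly that the $g$-almost product property implies mean tracing.

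\subsection{Uniform separation and tail entropy}\label{sec-US}
A set is $(n,\eps)$-separated if $d_n(x,y)>\eps$ for any two of its points $x\ne y$. It is $(\delta,n,\eps)$-separated if any two of its points satisfy $d(T^tx,T^ty)>\eps$ for at least $\delta n$ times $t<n$.

\begin{Def}[\cite{PS}]
The system has \emph{uniform separation} if for each $\eta>0$ there are $\delta^*,\eps^*>0$ with the following property. For every ergodic $\mu$, every neighborhood $F$ of $\mu$ in $M(X)$ and all large $n$, the set $X_{n,F}$ contains a $(\delta^*,n,\eps^*)$-separated set with at least $e^{n(h_\mu-\eta)}$ points.
\end{Def}

Let $s_n(\eps,\delta)$ be the largest cardinality of an $(n,\delta)$-separated set contained in some ball $B_n(x,\eps)$. The tail entropy \cite{Mis,Dow} is $h^*(T)=\inf_{\eps>0}h^*(T,\eps)$, where
$$h^*(T,\eps)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log s_n(\eps,\delta).$$
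By \cite[Theorem 3.1]{PS}, every system with $h^*(T)=0$ has uniform separation.

\subsection{Partitions}
For $\delta\ge0$, let $\partial_\delta\xi$ be the closed set of points at distance at most $\delta$ from two different atoms of $\xi$. As $\delta\to0$ these sets decrease to $\partial_0\xi$, the union of the boundaries of the atoms. If $d(x,y)\le\delta$ and $\xi(x)\ne\xi(y)$, then both $x$ and $y$ lie in $\partial_\delta\xi$.

We call $\xi$ \emph{$\mu$-regular} if $\mu(\partial_0\xi)=0$. If in addition $\mu$ is invariant, then each $\xi^m$ is $\mu$-regular, so $\nu\mapsto H_\nu(\xi^m)$ is continuous at $\mu$ on $M(X)$.

The next lemma takes the place of uniform separation. It is the familiar device of averaging over radii. What matters is that $N$ and $\delta$ are independent of the measure, and that $N$ is independent of $\gamma$.

\begin{Lem}\label{lem-thin}
For each $\eps>0$ there is $N=N(\eps)$ such that for each $\gamma>0$ there is $\delta=\delta(\eps,\gamma)>0$ with the following property. Every $\mu\in M(X)$ has a $\mu$-regular partition $\xi$ with
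$$|\xi|\le N,\qquad\diam\xi<\eps,\qquad\mu(\partial_\delta\xi)\le\gamma .$$
\end{Lem}

\begin{proof}
Cover $X$ by open balls $B(a_i,\eps/4)$, $1\le i\le N$, and put $\delta=\gamma\eps/(48N)$. For $r\in[\eps/4,\eps/3]$, let $\xi_r$ consist of the nonempty sets $B(a_i,r)\setminus\bigcup_{l<i}B(a_l,r)$. Then $\diam\xi_r<\eps$.

If $x$ is within $\delta$ of the atoms with indices $i<j$, then $|d(x,a_i)-r|\le\delta$. So $\partial_\delta\xi_r$ is contained in $Y_r=\bigcup_i\{x:|d(x,a_i)-r|\le\delta\}$. By Fubini's theorem, the average of $\mu(Y_r)$ over $r\in[\eps/4,\eps/3]$ is at most $24N\delta/\eps=\gamma/2$. Hence $\mu(Y_r)\le\gamma$ for a set of $r$ of positive length. For all but countably many $r$, the spheres of radius $r$ about the $a_i$ are $\mu$-null, and then $\xi_r$ is $\mu$-regular.
\end{proof}

The following fact also appears in \cite[Lemma 3.1]{Yuan}.

\begin{Lem}\label{lem-regular}
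The infimum defining $h_\mu(\eps)$ may be restricted to $\mu$-regular partitions.
\end{Lem}

\begin{proof}
Let $\xi=\{A_1,\dots,A_p\}$ have diameter less than $\eps$. Fix a $\mu$-regular partition $\zeta$ of diameter less than $\eps$. Given $\gamma>0$, choose compact sets $E_i\subseteq A_i$ with $\mu(\bigcup_i E_i)>1-\gamma$. For a suitable small $r$, the open $r$-neighborhoods $U_i$ of the $E_i$ are disjoint, have diameter less than $\eps$, and have $\mu$-null boundaries. Let $\xi'$ consist of the $U_i$ and the sets $B\setminus\bigcup_iU_i$, $B\in\zeta$. It is $\mu$-regular and has diameter less than $\eps$. Giving $U_i$ and $A_i$ the same label, Fano's inequality yields $h_\mu(T,\xi')\le h_\mu(T,\xi)+\psi_{p+|\zeta|}(\gamma)$. Let $\gamma\to0$.
\end{proof}

Next we record the conditional form of an inequality from Misiurewicz's proof of the variational principle (see \cite[Theorem 8.6]{Wal}).

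\begin{Lem}\label{lem-Mis}
Let $\sigma\in M(X)$, $n\ge m\geq 1$ and $\bar\sigma=\frac1n\sum_{t<n}T^t_*\sigma$. For any partitions $\zeta$ and $\xi$,
$$H_\sigma(\zeta^n|\xi^n)\le\frac nmH_{\bar\sigma}(\zeta^m|\xi^m)+2m\log|\zeta| .$$
\end{Lem}

\begin{proof}
Fix a residue $a$ modulo $m$. The intervals $[t,t+m)\subseteq[0,n)$ with $t\equiv a$ cover all but at most $2m$ integers of $[0,n)$. Hence
$$H_\sigma(\zeta^n|\xi^n)\le\sum_{t<n,\ t\equiv a}H_{T^t_*\sigma}(\zeta^m|\xi^m)+2m\log|\zeta|.$$
Average over $a$, and use the concavity of conditional entropy in the measure.
\end{proof}

\begin{Lem}\label{lem-count}
Let $\mu\in M(T,X)$ and $s>h_\mu(\eps)$. For every sufficiently small ball $F\subseteq M(X)$ about $\mu$ and all large $n$, the set $X_{n,F}$ is a union of at most $e^{sn}$ sets of $d_n$-diameter less than $\eps$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem-regular} there are a $\mu$-regular $\zeta$ with $\diam\zeta<\eps$, a number $s'<s$ and an integer $m$ with $H_\mu(\zeta^m)<ms'$. If $F$ is small, then $H_\nu(\zeta^m)<ms'$ for all $\nu\in F$. We may assume $X_{n,F}\neq\emptyset$. Let $E$ contain one point of $X_{n,F}$ from each atom of $\zeta^n$ that meets $X_{n,F}$, and let $\sigma$ be the uniform measure on $E$. Then $\bar\sigma\in F$, since $F$ is convex. Lemma \ref{lem-Mis} with $\xi=\{X\}$ gives
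$$\log|E|=H_\sigma(\zeta^n)\le ns'+2m\log|\zeta|\le ns$$
for large $n$.
\end{proof}

\section{Proof of Theorem \ref{thmA}: Transitive Points and Saturated Sets}\label{sec-A}

\subsection{Tracing by points that visit the measure center}

As in \cite{HTW}, we insert sparse orbit segments that visit a given open set more often than the product property can make mistakes. Almost periodic points are used for this purpose in \cite{HTW}. Here an averaging argument suffices.

\begin{Lem}\label{lem-trace}
If $(X,T)$ has the $g$-almost product property, then every concatenation with $n_j\to\infty$ is traced in the mean by a point $z$ with $C_T\subseteq\omega_T(z)$.
\end{Lem}

\begin{proof}
Cut the $j$-th segment into pieces with lengths in $[q_j,2q_j)$, where $q_j=\min\{j,n_j\}$. This does not change the concatenation. Since $q_j\to\infty$ and $L_{j-1}/j\to\infty$, we may assume after renumbering that $n_j\to\infty$ and $n_j/L_{j-1}\to0$.

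Let $V_1,V_2,\dots$ list the open balls $B(a,1/l)$, where $l\ge1$ and $a$ runs over a countable dense subset of $C_T$, with each ball listed infinitely often. Choose $\mu_i\in M(T,X)$ with $\mu_i(V_i)>0$. Then choose $j_1<j_2<\cdots$ such that
$$n_{j_i}\mu_i(V_i)>g(n_{j_i}),\qquad n_{j_i}\le2^{-i}L_{j_i-1}.$$
The $\mu_i$-average of the number of visits to $V_i$ in $n_{j_i}$ steps is $n_{j_i}\mu_i(V_i)$. So some point makes more than $g(n_{j_i})$ such visits. Replace $x_{j_i}$ by that point. For every $I$, at most $\sum_{i\le I}n_{j_i}+2^{-I}n$ of the first $n$ terms of the concatenation have changed. The changes therefore have density zero, and it suffices to trace the new concatenation.

Choose $\eps_j\to0$ and $J$ such that $n_j\ge m(\eps_j)$ for $j\ge J$. Apply the product property to an arbitrary segment of length $L_J$, followed by the segments with $j>J$. By compactness there is a point $z$ with
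$$T^{L_{j-1}}z\in B_{n_j}(g;x_j,\eps_j)\qquad\text{for all }j>J.$$
The total error on the $j$-th segment is at most $\eps_jn_j+g(n_j)=o(n_j)$. Since $L_j/L_{j-1}\to1$, the point $z$ traces the concatenation in the mean.

If $j_i>J$, then at least one visit of the $j_i$-th segment to $V_i$ is traced within $\eps_{j_i}$. So the orbit of $z$ comes within $\eps_{j_i}$ of $V_i$ at a time at least $L_{j_i-1}$. It follows that every center $a$ lies in the closed set $\omega_T(z)$.
\end{proof}

\subsection{Upper bound}
Fix $K$ and $\varphi$ as in Theorem \ref{thmA}, and put
$$\Phi(\eps)=\inf_{\mu\in K}\Big(h_\mu(\eps)+\int\varphi\,d\mu\Big).$$
This number is finite and does not decrease as $\eps$ decreases. The upper bound is Bowen's argument \cite{Bo73}, carried out at a fixed scale.

\begin{Prop}\label{prop-upper}
For any system and any $\eps>0$, we have $P(G_K,\varphi,\eps)\le\Phi(\eps)$.
\end{Prop}

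\begin{proof}
Let $\mu\in K$, $s>h_\mu(\eps)$ and $b>\int\varphi\,d\mu$. Take $F$ as in Lemma \ref{lem-count}, small enough that $\int\varphi\,d\nu<b$ on $F$. For large $n$, the set $X_{n,F}$ is covered by at most $e^{sn}$ balls $B_n(x,\eps)$ with $x\in X_{n,F}$, and these centers satisfy $S_n\varphi(x)<bn$. Also $G_K\subseteq\bigcup_{n\ge n_0}X_{n,F}$ for every $n_0$. So for $v>s+b$,
$$\mathcal M(G_K,\varphi,v,\eps)\le\lim_{n_0\to\infty}\sum_{n\ge n_0}e^{(s+b-v)n}=0 .$$
Now take the infimum over $v$, $s$, $b$ and $\mu$.
\end{proof}

\subsection{Lower bound}
We concatenate independent random orbit segments and apply a mass distribution argument on the probability space. Nonstationary product measures are a classical tool for the corresponding problem on digit frequencies; see \cite{Col}. Lemma \ref{lem-thin} lets us use a different partition on each segment while the scale stays fixed.

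\begin{Prop}\label{prop-lower}
Let $Z\subseteq X$. Suppose that every concatenation with lengths $n_j=j$ is traced in the mean by a point of $Z$. Then $Z\cap G_K\ne\emptyset$, and $P(Z\cap G_K,\varphi)\ge\Phi(\eps)$ for every $\eps>0$.
\end{Prop}

\begin{proof}
Here $L_k=k(k+1)/2$. Since $\sum_j j^2/L_j^2<\infty$, Kolmogorov's strong law of large numbers shows that independent random variables $W_j$ with $\sup_j\EE W_j^2/j^2<\infty$ satisfy
\begin{equation}\label{eq-LLN}
\frac1{L_k}\sum_{j=1}^k(W_j-\EE W_j)\to0\qquad\text{almost surely.}
\end{equation}

\emph{Step 1: a sequence of measures.} Since $K$ is compact and connected, there are $\beta_i\in K$ with $D(\beta_i,\beta_{i+1})\to0$ whose set of limit points is $K$ \cite[p.~944]{PS}. Put $k_0=0$ and $k_i=i!$ for $i\geq1$. Let $\alpha_j=\beta_i$ for $k_{i-1}<j\le k_i$, and let $\bar\alpha_k=L_k^{-1}\sum_{j=1}^kj\alpha_j$. For $k_i\le k\le k_{i+1}$,
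$$D(\bar\alpha_k,\beta_i)\le L_{k_{i-1}}/L_{k_i}+D(\beta_i,\beta_{i+1}).$$
The right side tends to $0$, so the set of limit points of $(\bar\alpha_k)$ is $K$.

\smallskip
\emph{Step 2: random points of $G_K$.} Give $\Omega=X^{\mathbb N}$ the measure $\PP=\prod_{j\geq1}\alpha_j$. For $w=(x_j)\in\Omega$, let $(y_t)$ be the concatenation of the segments $(x_j,j)$. Choose $z(w)\in Z$ tracing it in the mean. We do not assume that this choice is measurable.

Apply \eqref{eq-LLN} to $W_j=S_jf(x_j)$, for $f$ in a countable dense set of continuous functions. By invariance, $\EE W_j=j\int f\,d\alpha_j$. Together with \eqref{eq-sums}, this shows that $\Upsilon_{L_k}(z(w))$ and $\bar\alpha_k$ have the same limit points for almost every $w$. Since $L_{k+1}/L_k\to1$, we get $z(w)\in Z\cap G_K$ for almost every $w$.

\smallskip
\emph{Step 3: information and boundaries.} Fix $\eps>0$ and $0<\gamma<1/6$. Take $N$ and $\delta$ from Lemma \ref{lem-thin}, and let $\xi_j$ be the partition it gives for $\alpha_j$. Define
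$$I_j=-\log\alpha_j\big((\xi_j)^j(x_j)\big),\qquad R_j=\#\{t<j:T^tx_j\in\partial_\delta\xi_j\}.$$
These variables depend only on $x_j$. We have $0\le R_j\le j$ and $\EE R_j\le\gamma j$. The partition $(\xi_j)^j$ has at most $N^j$ atoms, so $\PP(I_j>j\log N+v)\le e^{-v}$ for $v\geq0$. Hence $\sup_j\EE I_j^2/j^2<\infty$. Since $\alpha_j\in K$ and $\diam\xi_j<\eps$,
$$\EE\big(I_j+S_j\varphi(x_j)\big)=H_{\alpha_j}\big((\xi_j)^j\big)+j\int\varphi\,d\alpha_j\ge j\Phi(\eps).$$
By \eqref{eq-LLN}, \eqref{eq-sums} and tracing in the mean, almost every $w$ satisfies the following for all large $k$:
\begin{gather}
\sum_{j=1}^kR_j\le2\gamma L_k,\qquad\#\{t<L_k:d(T^tz(w),y_t)>\delta/2\}\le\gamma L_k,\label{eq-good1}\\
\sum_{j=1}^kI_j+S_{L_k}\varphi(z(w))\ge(\Phi(\eps)-\gamma)L_k.\label{eq-good2}
\end{gather}
Let $\Omega_l$ be the set of $w$ such that $z(w)\in G_K$ and these inequalities hold for all $k\ge l$. The outer measure $\PP^*$ is countably subadditive, so we can fix $l$ with $\PP^*(\Omega_l)>0$.

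\smallskip
\emph{Step 4: the mass of a dynamical ball.} Choose $0<r\le\delta/2$ such that $d(a,b)\le r$ implies $|\varphi(a)-\varphi(b)|\le\gamma$. Let $x\in X$ and $n\ge L_l$, and take $k$ with $L_k\le n<L_{k+1}$. Put
$$A(x,n)=\{w\in\Omega_l:z(w)\in B_n(x,r)\}.$$
Let $j(t)$ be the index with $L_{j(t)-1}\le t<L_{j(t)}$. Call the word $(\xi_{j(t)}(y_t))_{t<L_k}$ the \emph{name} of $w$.

Let $w\in A(x,n)$ and $t<L_k$. If $d(T^tz(w),y_t)\le\delta/2$ and $y_t\notin\partial_\delta\xi_{j(t)}$, then $\xi_{j(t)}(y_t)=\xi_{j(t)}(T^tx)$. By \eqref{eq-good1}, the name of $w$ differs from the fixed word $(\xi_{j(t)}(T^tx))_{t<L_k}$ in at most $3\gamma L_k$ places. So at most $e^{L_k\psi_N(3\gamma)}$ names occur in $A(x,n)$.

By independence, the set of elements of $\Omega$ with the same name as $w$ has probability $\exp(-\sum_{j=1}^kI_j(w))$. By \eqref{eq-good2} and the choice of $r$, this is at most
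$$\exp\big(-(\Phi(\eps)-2\gamma)L_k+S_{L_k}\varphi(x)\big).$$
Put $s=\Phi(\eps)-3\gamma-\psi_N(3\gamma)$. Multiplying the two bounds gives
$$\PP^*(A(x,n))\le\exp\big(-(s+\gamma)L_k+S_{L_k}\varphi(x)\big).$$
Since $n-L_k\le k\le\sqrt{2n}$, there is $n_0\geq L_l$, independent of $x$, such that
$$\PP^*(A(x,n))\le\exp\big(-sn+S_n\varphi(x)\big)\qquad\text{for }n\ge n_0 .$$

\emph{Step 5: conclusion.} If balls $B_{m_i}(a_i,r)$ with $m_i\ge n_0$ cover $Z\cap G_K$, then the sets $A(a_i,m_i)$ cover $\Omega_l$. Therefore $\mathcal M(Z\cap G_K,\varphi,s,r)\ge\PP^*(\Omega_l)>0$, and
$$P(Z\cap G_K,\varphi)\ge\Phi(\eps)-3\gamma-\psi_N(3\gamma).$$
Since $N$ does not depend on $\gamma$, we may let $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For (1), combine Proposition \ref{prop-upper} with Proposition \ref{prop-lower} for $Z=X$, and let $\eps\to0$. For (2), Lemma \ref{lem-trace} allows us to take $Z=\{z:C_T\subseteq\omega_T(z)\}$, and then $Z\cap G_K=G_K^C$.
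\end{proof}

\subsection{Proofs of Corollaries \ref{corA} and \ref{corB}}

\begin{proof}[Proof of Corollary \ref{corA}]
Let $a=\lim_{\eps\to0}\inf_Kh_\mu(\eps)$. Clearly $a\le\inf_Kh_\mu$, so we may assume $a<\infty$. Choose $\nu_k\in K$ and partitions $\xi_k$ with $\diam\xi_k<1/k$ and $h_{\nu_k}(T,\xi_k)\le a+1/k$. Along a subsequence, $t_k:=\|\nu_k-\nu\|\to0$ for some $\nu\in K$.

Fix $\eps>0$ and a partition $\zeta$ with $\diam\zeta<\eps/2$. Assign each atom of $\xi_k$ to an atom of $\zeta$ that it meets, and merge atoms with the same assignment. The resulting partition $\xi_k'$ has at most $|\zeta|$ atoms, and its diameter is less than $\eps$ for large $k$.

The lattice minimum $\lambda_k=\nu\wedge\nu_k$ has mass $1-t_k$. It is invariant, because $T_*\lambda_k\le\lambda_k$ and the two measures have equal mass. So $\nu$ and $\nu_k$ share an invariant component of weight $1-t_k$. By affinity, for large $k$,
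$$h_\nu(\eps)\le h_\nu(T,\xi'_k)\le h_{\nu_k}(T,\xi_k')+t_k\log|\zeta|\le a+1/k+t_k\log|\zeta|.$$
Letting $k\to\infty$ and then $\eps\to0$ gives $h_\nu\le a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
We use the entropy-dense property, which follows from the $g$-almost product property \cite[Theorem 2.1 and Proposition 2.3]{PS05}. It says that for every invariant $\mu$, every neighborhood $F$ of $\mu$ and every $c<h_\mu$, there is an ergodic $\rho$ with $h_\rho>c$ such that all invariant measures on $S_\rho$ lie in $F$.

We may assume that $\htop(T,X)>0$. Let $0<c<\htop(T,X)$ and $0<\theta<1$. Since $T$ is not uniquely ergodic, the variational principle and affinity give two distinct invariant measures of entropy greater than $c$. Applying entropy density in disjoint neighborhoods of them gives $\rho_1,\rho_2$ with entropies greater than $c$. Their supports are disjoint, since a nonempty intersection would carry an invariant measure.

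Applying entropy density in small neighborhoods of a fully supported measure gives measures $\nu_k$ converging to it, with $S_{\nu_k}\ne X$. Then $\bigcup_kS_{\nu_k}$ is dense. By Theorem \ref{thmA} we have $Tran\ne\emptyset$, so every proper closed invariant set is nowhere dense. Put
\begin{align*}
K_1&=\{(1-t)\rho_1+t\nu_k:\ k\ge1,\ 0\le t\le\theta/k\},\\
K_2&=K_1\cup\{(1-t)\rho_1+t\rho_2:\ 0\le t\le1\}.
\end{align*}
Both sets are connected and compact in the total variation norm. Their elements have entropy at least $(1-\theta)c$, and none has full support. For $x\in G_{K_i}^T$ we have $C_x=X$, so $x\in QW\setminus V$. Every measure in $K_1$ has support containing $S_{\rho_1}$, so $G^T_{K_1}\subseteq S$. Since $\rho_1,\rho_2\in K_2$, we have $G^T_{K_2}\cap S=\emptyset$. Corollary \ref{corA} gives $\htop(T,G^T_{K_i})\ge(1-\theta)c$. Let $\theta\to0$ and $c\to\htop(T,X)$.
\end{proof}

\section{Proofs of Theorems \ref{thmB} and \ref{thmC}: Tail Entropy and the Entropy Defect}\label{sec-BC}

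\subsection{Tail entropy and uniform separation}

The next proposition is a form of the tail variational principle of Downarowicz \cite{Dow} and Burguet \cite{Bur}. Its upper estimate goes back to Bowen \cite{Bo72}. We include a proof because we need it for the particular functions $h_\mu(\eps)$, with no finiteness assumption.

\begin{Prop}\label{prop-tail}
For any system and any $\eps>0$,
$$h^*(T)\le\sup_{\mu\in M(T,X)}\big(h_\mu-h_\mu(\eps)\big)\le h^*(T,\eps).$$
\end{Prop}

\begin{proof}
\emph{Upper estimate.} Let $\mu$ be invariant, let $\diam\xi<\eps$, let $\zeta$ be $\mu$-regular, and let $\delta>0$. Each atom of $\xi^n$ lies in a ball $B_n(x,\eps)$. Using a maximal $(n,\delta)$-separated subset, split it into at most $s_n(\eps,\delta)$ Borel pieces, each contained in a ball $B_n(a,\delta)$. Let $\chi$ be the resulting partition, and let $a(x)$ be the center attached to $\chi(x)$.

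For $t<n$, the inequality $\zeta(T^tx)\ne\zeta(T^ta(x))$ forces $T^tx\in\partial_\delta\zeta$. By Fano's inequality,
\begin{align*}
H_\mu(\zeta^n)&\le H_\mu(\chi)+\sum_{t<n}H_\mu(T^{-t}\zeta|\chi)\\
&\le H_\mu(\xi^n)+\log s_n(\eps,\delta)+n\psi_{|\zeta|}(\mu(\partial_\delta\zeta)).
\end{align*}
Divide by $n$, let $n\to\infty$, and then let $\delta\to0$. This gives $h_\mu(T,\zeta)\le h_\mu(T,\xi)+h^*(T,\eps)$. Let $\diam\zeta\to0$ and take the infimum over $\xi$.

\emph{Lower estimate.} Let $c<h^*(T)$ and $\gamma>0$. Take $N=N(\eps)$ and $\delta=\delta(\eps,\gamma)$ from Lemma \ref{lem-thin}. Since $h^*(T,\delta/2)>c$, there is $\delta'>0$ such that, for infinitely many $n$, some ball $B_n(x_n,\delta/2)$ contains an $(n,\delta')$-separated set $E_n$ with $|E_n|\ge e^{cn}$. Let $\sigma_n$ be the uniform measure on $E_n$. Along a subsequence, $\bar\sigma_n=\frac1n\sum_{t<n}T^t_*\sigma_n$ converges to an invariant measure $\mu$.

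Let $\xi$ be the partition given by Lemma \ref{lem-thin} for $\mu$. Let $\zeta$ be a $\mu$-regular refinement of $\xi$ with $\diam\zeta<\delta'$. Then $H_{\sigma_n}(\zeta^n)=\log|E_n|\geq cn$. For $t<n$, the set $T^tE_n$ has diameter at most $\delta$. It therefore lies either in one atom of $\xi$ or in $\partial_\delta\xi$. Consequently
$$H_{\sigma_n}(\xi^n)\le\sum_{t<n}H_{T^t_*\sigma_n}(\xi)\le n\,\bar\sigma_n(\partial_\delta\xi)\log N .$$
Since $\partial_\delta\xi$ is closed, $\limsup_n\bar\sigma_n(\partial_\delta\xi)\le\gamma$. Lemma \ref{lem-Mis} and regularity now give, for every $m$,
$$\frac1m\big(H_\mu(\zeta^m)-H_\mu(\xi^m)\big)\ge\limsup_n\frac1nH_{\sigma_n}(\zeta^n|\xi^n)\ge c-\gamma\log N .$$
Hence $h_\mu-h_\mu(\eps)\ge h_\mu(T,\zeta)-h_\mu(T,\xi)\ge c-\gamma\log N$. Let $\gamma\to0$ and $c\to h^*(T)$.
\end{proof}

\begin{Lem}\label{lem-US}
For any system, the following are equivalent: uniform separation; uniform convergence of $h_\mu(\eps)$ to $h_\mu$ on $M(T,X)$; and $h^*(T)=0$.
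\end{Lem}

\begin{proof}
The last two conditions are equivalent by Proposition \ref{prop-tail}. They imply the first by \cite[Theorem 3.1]{PS}.

Assume uniform separation, and take $\eps^*$ for a given $\eta>0$. A set of $d_n$-diameter less than $\eps^*$ contains at most one point of a $(\delta^*,n,\eps^*)$-separated set. So Lemma \ref{lem-count} gives $h_\nu\le h_\nu(\eps^*)+\eta$ for every ergodic $\nu$. Thus, for any $\xi$ with $\diam\xi<\eps^*$, all ergodic $\nu$ satisfy $h_\nu\le h_\nu(T,\xi)+\eta$. Both entropies are integrals over the ergodic decomposition \cite[Theorem 8.4]{Wal}, so this inequality holds for every invariant measure. Taking the infimum over $\xi$ gives $h_\mu\le h_\mu(\eps^*)+\eta$ on $M(T,X)$.
\end{proof}

\subsection{Measures whose entropy lies at small scales}

We first need a finite form of mean tracing. It is analogous to the passage from asymptotic average shadowing to average shadowing in \cite{KKO}.

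\begin{Lem}\label{lem-finite}
Assume the mean tracing property, and let $\theta>0$. For all sufficiently large $n$ the following holds. For every $k\geq1$ and every concatenation $(y_t)_{t<kn}$ of $k$ segments of length $n$, there is $z\in X$ with $\sum_{t<kn}d(T^tz,y_t)<\theta kn$.
\end{Lem}

\begin{proof}
Otherwise there are $n_1<n_2<\cdots$ and finite concatenations $Y_i$ of segments of length $n_i$, such that every orbit has average distance at least $\theta$ from $Y_i$. Write $Y_1,Y_2,\dots$ one after another. This is a concatenation whose lengths tend to infinity. At the end of each $Y_i$, every orbit has average distance at least $\theta$ from it. This contradicts mean tracing.
\end{proof}

By the definition of $u$, some measures near $\mu$ carry entropy close to $u(\mu)$ at small scales. The next proposition keeps that entropy and removes almost all entropy at large scales. The idea is to repeat one coarse itinerary periodically, while choosing the fine itineraries independently.

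\begin{Prop}\label{prop-hidden}
Assume the mean tracing property. Let $\mu\in M(T,X)$, let $c<u(\mu)$ be real, and let $\eps,\eta>0$. Then there is $\nu\in M(T,X)$ with
$$D(\nu,\mu)<\eta,\qquad h_\nu(\eps)<\eta,\qquad h_\nu>c .$$
\end{Prop}

\begin{proof}
\emph{Step 1: constants.} Take $N=N(\eps)$ from Lemma \ref{lem-thin}. Choose $\gamma>0$ with $\psi_N(2\gamma)<\eta$, and let $\delta=\delta(\eps,\gamma)$. Put $r=\min\{\gamma\delta/2,\eta/3\}$.

There is $\rho\in M(T,X)$ with $D(\rho,\mu)<r$ and $h_\rho-h_\rho(r)>c$. So there are a partition $\chi$ with $\diam\chi<r$, a $\rho$-regular partition $\zeta$, and $\kappa>0$ such that
$$h_\rho(T,\zeta)-h_\rho(T,\chi)>c+\kappa .$$
Choose $\tau\in(0,r)$ with $\psi_{|\zeta|}(3\tau)<\kappa$, and then $\delta'\in(0,1)$ with $\rho(\partial_{\delta'}\zeta)<\tau$. Fix $n$ so large that Lemma \ref{lem-finite} applies with $\theta=\tau\delta'$, and that
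$$H_\rho(\zeta^n|\chi^n)\ge H_\rho(\zeta^n)-H_\rho(\chi^n)>n(c+\kappa).$$

For an atom $A$ of $\chi^n$ with $\rho(A)>0$, let $\rho_A$ be the conditional measure on $A$. Then
$$\rho=\sum_A\rho(A)\rho_A,\qquad H_\rho(\zeta^n|\chi^n)=\sum_A\rho(A)H_{\rho_A}(\zeta^n).$$
Approximate the weights $\rho(A)$ by rational weights. This gives a list of atoms $A_0,\dots,A_{p-1}$, with repetitions allowed, such that $\rho'=\frac1p\sum_{i<p}\rho_{A_i}$ satisfies
\begin{equation}\label{eq-list}
\|\rho'-\rho\|<\tau,\qquad\frac1{np}\sum_{i<p}H_{\rho_{A_i}}(\zeta^n)>c+\kappa .
\end{equation}
Fix points $a_i\in A_i$.

\smallskip
\emph{Step 2: a stationary random concatenation.} Let
$$\Omega=(X^p)^{\mathbb N}\times\{0,\dots,np-1\}.$$
Call the last coordinate the \emph{level}. Let $R:\Omega\to\Omega$ raise the level by one, except that from the top level it shifts the sequence and returns to level $0$. Let $\Lambda$ be the product of $(\rho_{A_0}\times\dots\times\rho_{A_{p-1}})^{\mathbb N}$ and the uniform measure on the levels. Then $R$ is continuous. The measure $\Lambda$ is invariant and ergodic, since this is a tower of constant height over a Bernoulli shift.

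Suppose that $w\in\Omega$ has level $in+t$, with $0\le i<p$ and $0\le t<n$, and that the first entry of its sequence is $(x_0,\dots,x_{p-1})$. Define
$$f(w)=T^tx_i,\qquad f_0(w)=T^ta_i .$$
These are continuous maps $\Omega\to X$, with the following properties.

(i) $f_*\Lambda=\frac1n\sum_{t<n}T^t_*\rho'$. Since $\rho$ is invariant, $\|f_*\Lambda-\rho\|<\tau$.

(ii) $d(f,f_0)<r$ almost everywhere, because $x_i$ and $a_i$ lie in the same atom of $\chi^n$. Also $f_0\circ R^{np}=f_0$.

(iii) $h_\Lambda(R,f^{-1}\zeta)>c+\kappa$. Indeed, conditionally on the level, the word $(\zeta(f(R^tw)))_{t<knp}$ contains $k-1$ complete passages through the tower. These are independent, and each has entropy $\sum_{i<p}H_{\rho_{A_i}}(\zeta^n)$. Conditioning does not increase entropy, so (iii) follows from \eqref{eq-list} as $k\to\infty$.

\smallskip
\emph{Step 3: tracing.} Take a $\Lambda$-generic point $w_0$ of level $0$. The sequence $(f(R^tw_0))_{t\geq0}$ is a concatenation of segments of length $n$. By Lemma \ref{lem-finite}, for each $k$ there is $z_k\in X$ with
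$$\frac1{kn}\sum_{t<kn}d\big(T^tz_k,f(R^tw_0)\big)<\tau\delta' .$$
Let $\lambda$ be a limit point of the measures $\frac1{kn}\sum_{t<kn}\delta_{(R^tw_0,T^tz_k)}$ on $\Omega\times X$. It is $R\times T$-invariant, its first marginal is $\Lambda$, and
\begin{equation}\label{eq-join}
\int d(z,f(w))\,d\lambda(w,z)\le\tau\delta'<\tau .
\end{equation}
Let $\nu\in M(T,X)$ be its second marginal.

\smallskip
\emph{Step 4: the three estimates.} By \eqref{eq-join} and (i),
$$D(\nu,\mu)\le D(\nu,f_*\Lambda)+D(f_*\Lambda,\rho)+D(\rho,\mu)<2\tau+r<\eta .$$

Let $\xi$ be the partition given by Lemma \ref{lem-thin} for $\nu$. By \eqref{eq-join} and (ii), we have $\int d(z,f_0(w))\,d\lambda<2r$. Markov's inequality gives
$$\lambda\{\xi(z)\ne\xi(f_0(w))\}\le\nu(\partial_\delta\xi)+2r/\delta\le2\gamma .$$
The process generated by $\xi(f_0(w))$ is periodic, so its entropy is zero. By Fano's inequality, $h_\nu(\eps)\le h_\nu(T,\xi)\le\psi_N(2\gamma)<\eta$.

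Finally, (i), \eqref{eq-join} and the choice of $\delta'$ give
$$\lambda\{\zeta(z)\ne\zeta(f(w))\}\le f_*\Lambda(\partial_{\delta'}\zeta)+\lambda\{d(z,f(w))>\delta'\}\le3\tau .$$
By (iii) and Fano's inequality, $h_\nu\ge h_\nu(T,\zeta)>c+\kappa-\psi_{|\zeta|}(3\tau)>c$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Put $\Delta'=\sup_\mu\min\{h_\mu,u(\mu)\}$.

\smallskip
\emph{Construction of $K$, and $\Delta(T)\ge\Delta'$.} Let $c<\Delta'$, and choose $\nu_0$ with $h_{\nu_0}>c$ and $u(\nu_0)>c$. Proposition \ref{prop-hidden} gives invariant measures $\nu_k\to\nu_0$ with $h_{\nu_k}>c$ and $h_{\nu_k}(1/k)<1/k$ for $k\geq1$. Let
$$K=\Big\{\sum_{k\ge0}t_k\nu_k:\ t_k\ge0,\ \sum_{k\ge0}t_k=1\Big\}.$$
This set is convex. It is compact, because it is the image under the barycenter map of the probability measures on the compact set $\{\nu_k:k\ge0\}$.

Entropy is affine and nonnegative, so $\sum_kt_k\nu_k$ has entropy at least $\sum_{k\le m}t_kh_{\nu_k}$ for every $m$. Hence $\inf_Kh_\mu\ge c$. On the other hand, for each $\eps>0$ and all $k>1/\eps$,
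$$\inf_{\mu\in K}h_\mu(\eps)\le h_{\nu_k}(1/k)<1/k .$$
Theorem \ref{thmA} gives $\htop(T,G_K)=0$. Thus $\Delta(T)\ge\Delta'$.

\smallskip
\emph{The inequality $\Delta(T)\le\Delta'$.} Let $K$ be nonempty, compact and connected, with $a=\htop(T,G_K)<\infty$. Put $b=\inf_Kh_\mu$. By Theorem \ref{thmA}, there are $\mu_k\in K$ with $h_{\mu_k}(1/k)\le a+1/k$. Let $\mu\in K$ be a limit point of $(\mu_k)$. For every $r>0$ and $k>1/r$,
$$h_{\mu_k}-h_{\mu_k}(r)\ge b-a-1/k .$$
Hence $u(\mu)\ge b-a$. Also $h_\mu\ge b\ge b-a$. So $b-a\le\Delta'$.

\smallskip
\emph{Comparison with $h^*(T)$.} Proposition \ref{prop-tail} gives $u(\mu)\le h^*(T)$ for all $\mu$, so $\Delta'\le h^*(T)$. It also gives measures $\mu_k$ with
$$h_{\mu_k}-h_{\mu_k}(1/k)\ge\min\{h^*(T),k\}-1/k .$$
In particular $\sup_\rho h_\rho\ge h^*(T)$. Let $\mu$ be a limit point of $(\mu_k)$, and let $\rho$ be any invariant measure. Put $\mu'=\frac12(\mu+\rho)$ and $\mu_k'=\frac12(\mu_k+\rho)$. We claim that for every $r>0$,
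$$h_{\mu'_k}-h_{\mu_k'}(r)\ge\tfrac12\big(h_{\mu_k}-h_{\mu_k}(r)\big).$$
If $h_\rho=\infty$, the left side is infinite. Otherwise the claim follows from affinity, since $h_{\mu_k'}(T,\xi)\le\frac12h_{\mu_k}(T,\xi)+\frac12h_\rho$ for every $\xi$.

It follows that $u(\mu')\ge\frac12h^*(T)$. Also $h_{\mu'}\ge\frac12h_\rho$. Taking the supremum over $\rho$ gives $\Delta'\ge\frac12h^*(T)$. \qed

\subsection{Proof of Theorem \ref{thmB}}
Conditions (c) and (d) are equivalent by Lemma \ref{lem-US}. Under (d), the convergence $h_\mu(\eps)\to h_\mu$ is uniform, so Theorem \ref{thmA}(1) gives (a). Clearly (a) implies (b). If (d) fails, then Theorem \ref{thmC} gives a compact convex $K$ with $\inf_Kh_\mu>0=\htop(T,G_K)$, so (b) fails. Under the additional hypotheses, (a) and (e) are equivalent by \eqref{eq-new}. \qed

\section{Comments and Further Questions}\label{sec-Q}

\subsection{Local versions}
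It is shown in \cite{HTW} that $\htop(T,B\cap Tran\cap U)=\htop(T,B\cap Tran)$ for every invariant set $B$ and every nonempty open set $U$. Taking $B=G_K$, we see that \eqref{eq-new} also gives the entropy of $G_K^T\cap U$.

\subsection{Weaker tracing properties}
The $g$-almost product property enters Theorem \ref{thmA} only through Lemma \ref{lem-trace}. Mean tracing alone does not support that proof, since a tracing point may ignore insertions of density zero.

\begin{Que}
Does \eqref{eq-new} hold for every system with the mean tracing property and an invariant measure of full support?
\end{Que}

\end{document}
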